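\documentclass[envcountsame]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cmll,stmaryrd}

\newcommand{\limp}{\multimap}
\newcommand{\excl}{\mathbin{{-}\!{<}}}
\newcommand{\turn}{\vdash}
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fillp}{\mathrm{FILL}^{+}}
\newcommand{\filld}{\mathrm{FILL}^{d}}
\newcommand{\biillp}{\mathrm{BiILL}^{+}}
\newcommand{\bc}{\fillp{\scriptstyle bc}}
\newcommand{\tc}{\biillp{\scriptstyle tc}}
\newcommand{\en}{\operatorname{end}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\vA}{\mathsf{A}}
\newcommand{\vB}{\mathsf{B}}
\newcommand{\vD}{\mathsf{D}}
\newcommand{\vP}{\mathsf{P}}
\newcommand{\vR}{\mathsf{R}}

\title{Full Intuitionistic Linear Logic with Additives:\\
Cut-Free Calculi and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
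\institute{}

\begin{document}
\maketitle

\begin{abstract}
Clouston, Dawson, Gor\'e and Tiu gave annotation-free, cut-free calculi for
multiplicative Full Intuitionistic Linear Logic (FILL), and proved that it is
NP-complete and that its bi-intuitionistic extension BiILL is conservative over
it. They left the additive connectives open, because par distributes over
additive conjunction in BiILL but need not do so in FILL. We settle the additive
case. We give a cut-free, annotation-free calculus with the subformula property
for FILL with all four additives. If distribution is imposed, then BiILL is
conservative over the resulting logic, and both are PSPACE-complete. If it is
not imposed, the logic is undecidable, even without implication and additive
disjunction. Thus FILL with additives is an undecidable sublogic of
multiplicative-additive linear logic, and no calculus for it has terminating
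proof search.
\end{abstract}

\section{Introduction}

Hyland and de Paiva's Full Intuitionistic Linear Logic (FILL)~\cite{HdP} has a
tensor $\otimes$ with unit $I$ and residual $\limp$, and an independent par
$\parr$ with unit $\bot$. The only law that links them is \emph{weak
distributivity}~\cite{CS},
\begin{equation}\label{eq:wd}
p\otimes(q\parr r)\;\turn\;(p\otimes q)\parr r .
\end{equation}
The obvious sequent calculus for FILL does not admit cut
elimination~\cite{Schellinx}, and the first successful repairs decorated proofs
with terms or dependency relations~\cite{Bierman,BdP}. Clouston, Dawson, Gor\'e
and Tiu~\cite{CDGT} removed the decorations by passing through Bi-Intuitionistic
Linear Logic (BiILL), where par has a left adjoint $\excl$ called exclusion. They
obtained a cut-free nested sequent calculus for FILL, the conservativity of BiILL
over FILL, and the NP-completeness of both. Later work includes a formalisation
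of their proof~\cite{DCGT}, proof nets for unit-free multiplicative
BiILL~\cite{BH}, and a recent account of dependency relations that covers the
exponentials~\cite{BdP26}.

The additives $\with,\top,\oplus,0$ are posed as an open problem at the end
of~\cite{CDGT}. They are to be interpreted by finite products and coproducts, and
we write $\fillp$ and $\biillp$ for the logics so obtained. The obstacle
identified there is that exclusion makes $p\parr{-}$ a right adjoint, so that
$\biillp$ validates the \emph{distribution laws}
\begin{equation}\label{eq:D}
(p\parr q)\with(p\parr r)\;\turn\;p\parr(q\with r)
\qquad\qquad\qquad
\top\;\turn\;p\parr\top ,
\end{equation}
while $\fillp$ does not. There are therefore two logics to consider: $\fillp$
itself, and its extension $\filld$ by~\eqref{eq:D}. The usual multiple-conclusion
rules for $\with$ and $\top$ derive~\eqref{eq:D}, and the display calculi of Greco
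and Palmigiano~\cite{GP} assume these laws in their semantics. We know of no
earlier cut-free calculus for $\fillp$, and of no result on its decision problem.

We first give such a calculus (Thm.~\ref{thm:bc}). Its sequents have a single
conclusion, and par has a structural counterpart on the \emph{left} of the
turnstile, where it is not residuated. Antecedents are therefore bunches, as in
the logic of bunched implications~\cite{OP}. To handle $\oplus$ we borrow the
medial rules of deep inference~\cite{Str}. Completeness is proved by Okada's
method~\cite{Okada}, with an algebra of ideals close to the one that Atkey and
Kokke use for a different logic~\cite{AK}.

We then show that the three results of~\cite{CDGT} extend to $\filld$, with PSPACE
in place of NP (Thms.~\ref{thm:cons} and~\ref{thm:pspace}). This part adapts known
methods. In particular, conservativity in the presence of~\eqref{eq:D} is within
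reach of the theory of canonical extensions~\cite{CP,GP}, although we give a
direct proof.

Our main result is that $\fillp$ is undecidable (Thm.~\ref{thm:undec}). Familiar
undecidability results in this area rely on exponentials~\cite{LMSS},
quantifiers~\cite{Lafont}, or an additive implication~\cite{GJKR}. Here nothing is
added to multiplicative-additive linear logic (MALL), which is
PSPACE-complete~\cite{LMSS}; laws are only taken away. The source of the
difficulty is that, without~\eqref{eq:D}, a proof of $(A\with B)\parr(C\with D)$
must find \emph{one} formula that lies below both $A$ and $B$ and whose negation
lies below both $C$ and $D$. This formula may consist of units alone, and nothing
bounds its size. We make it carry a solution to a Diophantine system. That
formulae built from units can store data is an idea of Lincoln and
Winkler~\cite{LW} and Kanovich~\cite{Kan}, and our use of commutation to obtain
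multiplication is borrowed from the study of word equations~\cite{BS}.

\section{A Bunched Calculus}\label{sec:bunched}

\subsection{Syntax}

\begin{definition}
\emph{Formulae} and \emph{bunches} are given by the following grammars, where $p$
ranges over \emph{atoms}:
\begin{align*}
A&::=p\;\big|\;I\;\big|\;\bot\;\big|\;\top\;\big|\;0\;\big|\;A\otimes A\;\big|\;
A\parr A\;\big|\;A\limp A\;\big|\;A\with A\;\big|\;A\oplus A\\
X&::=A\;\big|\;\Phi\;\big|\;\Psi\;\big|\;\Omega\;\big|\;(X,X)\;\big|\;(X;X)\;\big|\;(X+X)
\end{align*}
Formulae of $\biillp$ may also contain $A\excl A$. A \emph{sequent} has the form
$X\turn A$. The formula $\tau(X)$ is obtained from $X$ by reading
$\Phi,\Psi,\Omega$ as $I,\bot,0$, and comma, semicolon and $+$ as
$\otimes,\parr,\oplus$.
\end{definition}

The calculus $\bc$ is shown in Fig.~\ref{fig:bc}, where $Z[~]$ is a bunch with one
hole. It has no cut rule.

\begin{figure}[t]
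\small
Identity and right rules:
\begin{gather*}
p\turn p\qquad \Phi\turn I\qquad \Psi\turn\bot\qquad X\turn\top\qquad
\frac{X\turn A\quad Y\turn B}{X,Y\turn A\otimes B}\qquad
\frac{X\turn A\quad Y\turn B}{X;Y\turn A\parr B}\\[4pt]
\frac{X,A\turn B}{X\turn A\limp B}\qquad
\frac{X\turn A\quad X\turn B}{X\turn A\with B}\qquad
\frac{X\turn A_i}{X\turn A_1\oplus A_2}
\end{gather*}
Left rules:
\[
\Omega\turn C\qquad
\frac{X\turn C\quad Y\turn C}{X+Y\turn C}\qquad
\frac{Y\turn A\quad Z[B]\turn C}{Z[Y,A\limp B]\turn C}\qquad
\frac{Z[Y]\turn C}{Z[X]\turn C}\;(X\rw Y)
\]
Logical rewrites:
\begin{gather*}
I\rw\Phi\qquad\bot\rw\Psi\qquad 0\rw\Omega\qquad A_1\with A_2\rw A_i\\
A\otimes B\rw A,B\qquad A\parr B\rw A;B\qquad A\oplus B\rw A+B
\end{gather*}
Structural rewrites, where $(\circ,U)$ is comma with $\Phi$, or semicolon with
$\Psi$:
\[
\begin{array}{l@{\qquad}l}
\text{(monoid)}& X\circ Y\rw Y\circ X\qquad
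(X\circ Y)\circ Z\leftrightsquigarrow X\circ(Y\circ Z)\qquad
X\circ U\leftrightsquigarrow X\\[2pt]
\text{(weak)}& X,(Y;Z)\rw(X,Y);Z\\[2pt]
\text{(sum)}& X,(Y+Z)\rw(X,Y)+(X,Z)\qquad X,\Omega\rw\Omega\\[2pt]
\text{(medial)}& (X\circ Y)+(X'\circ Y')\rw(X+X')\circ(Y+Y')\\[2pt]
&U+U\rw U\qquad\Omega\rw\Omega\circ\Omega\qquad\Omega\rw U
\end{array}
\]
\caption{The bunched calculus $\bc$.}\label{fig:bc}
\end{figure}

\begin{remark}
Bierman's test sequent~\cite{Bierman}, which is
$(a\parr b)\parr c\turn a\parr(((b\parr c\limp d)\parr e)\limp d\parr e)$, has a
short derivation. Working upwards, rewrite the antecedent to $a;(b;c)$ and use the
right rules for $\parr$ and $\limp$. What remains is
$(b;c),((b\parr c\limp d);e)\turn d\parr e$, which follows by (weak) and the left
rule for $\limp$.
\end{remark}

\subsection{Semantics}

\begin{definition}
A \emph{$\fillp$-algebra} is a bounded lattice $(\with,\top,\oplus,0)$ with two
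monotone commutative monoid structures $(\otimes,I)$ and $(\parr,\bot)$ that
satisfy~\eqref{eq:wd}, and an operation $\limp$ such that $a\otimes b\le c$ iff
$a\le b\limp c$. It is a \emph{$\filld$-algebra} if it satisfies~\eqref{eq:D}, and
a \emph{$\biillp$-algebra} if it has an operation $\excl$ such that
$a\excl b\le c$ iff $a\le b\parr c$. A sequent $X\turn A$ is \emph{valid} in one
of these logics if $\tau(X)\le A$ holds under every valuation in every algebra of
that logic.
\end{definition}

Validity in~\cite{CDGT} is the existence of an arrow in every FILL-category. The
poset reflection of a FILL-category with finite products and coproducts is a
$\fillp$-algebra, and every such algebra is such a category, so the two notions
agree.

Let $\preceq$ be the least preorder on bunches that is compatible with comma,
semicolon and $+$, contains $\rw$, and has $(Y,A\limp B)\preceq B$ whenever
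$Y\turn A$ is derivable. If $X\preceq Y$ and $Y\turn C$ is derivable, then so is
$X\turn C$. An \emph{ideal} is a $\preceq$-down-closed set of bunches that
contains $\Omega$ and is closed under $+$. For each $A$, the set
$\langle A\rangle=\{X: X\turn A\text{ is derivable}\}$ is an ideal.

\begin{lemma}\label{lem:ideals}
The ideals, ordered by inclusion, form a $\fillp$-algebra with $I=\dn\Phi$,
$\bot=\dn\Psi$, and
\begin{gather*}
S\otimes T=\dn\{(X,Y):X\in S,\,Y\in T\}\qquad
S\parr T=\dn\{(X;Y):X\in S,\,Y\in T\}\\
S\limp T=\{X:(Y,X)\in T\text{ for all }Y\in S\}.
\end{gather*}
\end{lemma}
\begin{proof}
Ideals are closed under arbitrary intersections, so they form a complete lattice.
The (medial) rewrites show that $I$, $\bot$, $S\otimes T$ and $S\parr T$ contain
$\Omega$ and are closed under $+$. The (sum) rewrites show the same for
$S\limp T$. The monoid laws and~\eqref{eq:wd} follow from (monoid) and (weak), and
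residuation follows from the definitions.\qed
\end{proof}

\begin{theorem}\label{thm:bc}
A sequent is $\fillp$-valid iff it is derivable in $\bc$. In particular, cut is
admissible.
\end{theorem}
\begin{proof}
Each rewrite $X\rw Y$ satisfies $\tau(X)\le\tau(Y)$, and $\tau(Z[~])$ is monotone
in its hole. Soundness follows by inspection of the rules.

For completeness, evaluate in the algebra of ideals with
$\sem p=\langle p\rangle$. We show by induction that
$A\in\sem A\subseteq\langle A\rangle$. For atoms this is the identity axiom. For
every connective other than $\limp$, membership follows from its logical rewrite
and down-closure, and is trivial for $\top$. The inclusion follows from its right
rule and the fact that $\langle A\rangle$ is an ideal; recall that
$\sem{A\oplus B}$ is the least ideal containing $\sem A\cup\sem B$, and $\sem0$
the least ideal. For $\limp$, if $Y\in\sem A\subseteq\langle A\rangle$ then
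$(Y,A\limp B)\preceq B\in\sem B$, so $A\limp B\in\sem{A\limp B}$. If
$X\in\sem{A\limp B}$ then $(A,X)\in\sem B\subseteq\langle B\rangle$, so
$X\turn A\limp B$ is derivable.

Induction on bunches now gives $X\in\sem{\tau(X)}$. If $X\turn A$ is valid, then
$X\in\sem A\subseteq\langle A\rangle$.\qed
\end{proof}

\begin{corollary}[Separation]
A $\bc$-derivation contains only subformulae of its end sequent. If that sequent
contains none of $\with,\top,\oplus,0,+,\Omega$, then neither does the derivation.
Hence $\fillp$ is conservative over FILL, and the additive-free rules are a
cut-free calculus for FILL.
\end{corollary}
\begin{proof}
The first two claims are read off the rules, and the additive-free rules are sound
for FILL.\qed
\end{proof}

\section{Distribution, Conservativity, and Proof Search}\label{sec:dist}

The laws~\eqref{eq:D} are the only obstacle to conservativity.

\begin{theorem}\label{thm:cons}
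A $\fillp$-algebra embeds in a $\biillp$-algebra iff it satisfies~\eqref{eq:D}.
Hence $\biillp$ is conservative over $\filld$.
\end{theorem}
\begin{proof}
Right adjoints preserve meets, so~\eqref{eq:D} is necessary. For the converse,
call a structure \emph{balanced} if it is a bounded lattice with two commutative
monoids satisfying~\eqref{eq:wd}, in which $a\otimes{-}$ preserves finite joins
and $a\parr{-}$ preserves finite meets. Every $\filld$-algebra is balanced. The
notion is invariant under reversing the order and exchanging the monoids.

Let $L$ be balanced, and extend $\otimes$ and $\parr$ to the lattice ideals of $L$
by $J*K=\dn\{j*k:j\in J,\,k\in K\}$. The monoid laws and~\eqref{eq:wd} carry over,
and $a\mapsto\dn a$ is an embedding. The set
$\{a:a\otimes j\in K\text{ for all }j\in J\}$ is an ideal and is a residual
$J\limp K$, so $\otimes$ preserves joins. Par preserves the top because ideals are
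non-empty. It preserves binary meets because $a\le j\parr k$ and
$a\le j'\parr k'$ imply $a\le(j\oplus j')\parr(k\with k')$. So the ideals form a
balanced structure with all residuals. The embedding preserves every residual and
every exclusion that exists in $L$, since
\[
J\otimes\dn a\subseteq\dn b\iff J\subseteq\dn(a\limp b),\qquad\qquad
\dn a\subseteq\dn b\parr J\iff a\excl b\in J .
\]
Dually, the filters of $L$ form a balanced extension with all exclusions, which
again preserves existing residuals and exclusions. Apply the two constructions
alternately $\omega$ times. The union of this chain is a $\biillp$-algebra.\qed
\end{proof}

The same argument, with no lattice and with arbitrary down-sets and up-sets, gives
the multiplicative conservativity theorem of~\cite{CDGT}.

For proof search we add additives to the deep inference calculus of~\cite{CDGT}.
We draw a nested sequent as a finite tree $T$ with directed edges, and with
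formulae on the left or right of its nodes. An edge leads from a sequent to each
sequent nested on its right, and to a sequent from each one nested on its left.
Write $u\le v$ if there is a directed path from $u$ to $v$. We write $A^u$ for $A$
at the node $u$, and $A^{\le u}$ or $A^{\ge u}$ for $A$ at some node $\le u$ or
$\ge u$. The calculus $\tc$ is in Fig.~\ref{fig:tc}. The propagation rules
of~\cite{CDGT} are built into its logical rules.

\begin{figure}[t]
\small
\begin{gather*}
p^{\le u}\turn p^u\qquad\bot^u\turn{}\qquad{}\turn I^u\qquad
\Gamma,0^u\turn\Delta\qquad\Gamma\turn\top^u,\Delta\qquad
\frac{\Gamma\turn\Delta}{\Gamma,I^u\turn\Delta}\qquad
\frac{\Gamma\turn\Delta}{\Gamma\turn\bot^u,\Delta}\\[4pt]
\frac{\Gamma,A^u,B^u\turn\Delta}{\Gamma,(A\otimes B)^{\le u}\turn\Delta}\qquad
\frac{\Gamma\turn A^u,\Delta\quad\Gamma'\turn B^u,\Delta'}
     {\Gamma,\Gamma'\turn(A\otimes B)^{\ge u},\Delta,\Delta'}\qquad
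\frac{\Gamma,A^u\turn\Delta\quad\Gamma',B^u\turn\Delta'}
     {\Gamma,\Gamma',(A\parr B)^{\le u}\turn\Delta,\Delta'}\qquad
\frac{\Gamma\turn A^u,B^u,\Delta}{\Gamma\turn(A\parr B)^{\ge u},\Delta}\\[4pt]
\frac{\Gamma\turn A^u,\Delta\quad\Gamma',B^u\turn\Delta'}
     {\Gamma,\Gamma',(A\limp B)^{\le u}\turn\Delta,\Delta'}\qquad
\frac{\Gamma,A^v\turn B^v,\Delta}{\Gamma\turn(A\limp B)^{\ge u},\Delta}\,(u\to v)\\[4pt]
\frac{\Gamma,A^v\turn B^v,\Delta}{\Gamma,(A\excl B)^{\le u}\turn\Delta}\,(v\to u)\qquad
\frac{\Gamma\turn A^u,\Delta\quad\Gamma',B^u\turn\Delta'}
     {\Gamma,\Gamma'\turn(A\excl B)^{\ge u},\Delta,\Delta'}\\[4pt]
\frac{\Gamma,A_i^u\turn\Delta}{\Gamma,(A_1\with A_2)^{\le u}\turn\Delta}\qquad
\frac{\Gamma\turn A^u,\Delta\quad\Gamma\turn B^u,\Delta}
     {\Gamma\turn(A\with B)^{\ge u},\Delta}\qquad
\frac{\Gamma,A^u\turn\Delta\quad\Gamma,B^u\turn\Delta}
     {\Gamma,(A\oplus B)^{\le u}\turn\Delta}\qquad
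\frac{\Gamma\turn A_i^u,\Delta}{\Gamma\turn(A_1\oplus A_2)^{\ge u},\Delta}
\end{gather*}
\caption{The tree calculus $\tc$. In the two rules marked with an edge, the
premise has a new leaf $v$ attached by that edge. In all other rules the premises
have the same tree as the conclusion.}\label{fig:tc}
\end{figure}

\begin{proposition}\label{prop:tc}
$A\turn B$ is $\biillp$-valid iff $A^u\turn B^u$ is derivable in $\tc$ over the
one-node tree.
\end{proposition}
\begin{proof}
See App.~\ref{app:tc}.\qed
\end{proof}

By Thm.~\ref{thm:cons}, the rules that do not mention $\excl$ are a cut-free
calculus for $\filld$.

\begin{theorem}\label{thm:pspace}
Validity in $\biillp$ and validity in $\filld$ are PSPACE-complete.
\end{theorem}
\begin{proof}
Each premise of a rule has fewer connectives than its conclusion, and at most one
more node. Guessing a rule and checking each premise is thus an alternating
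polynomial-time algorithm. For hardness, provability of atom-free formulae in MALL
is PSPACE-hard~\cite{Kan}. In negation normal form such a formula contains neither
$\limp$ nor $\excl$, so its $\tc$-derivations stay at one node and are the usual
cut-free MALL proofs.\qed
\end{proof}

\section{Undecidability}\label{sec:undec}

We reduce Hilbert's tenth problem to $\fillp$-validity in two stages. Diophantine
equations are first expressed as constraints on certain contexts built from units,
which we call chains. The constraints are then expressed by a single sequent.

Unless we say otherwise, $A\le B$ in this section means that $\turn A^\perp,B$ is
provable in classical MALL. We use cut elimination for MALL and its multiplicative
fragment MLL~\cite{Girard}, with atomic axioms.

\subsection{The Algebra of Down-Sets}

A formula is \emph{positive} if it is built from atoms, $I$ and $\bot$ by
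$\otimes$ and $\parr$. It is \emph{closed} if it is positive and has no atoms.
Closed formulae are closed under negation. We need three standard facts.
\begin{description}
\item[Balance.] If $A\le B$ are positive, then each atom occurs equally often in
$A$ and in $B$.
\item[Transfer.] If $A\le B$ are positive, then $A\turn B$ is $\fillp$-valid.
Indeed, a cut-free proof uses only the two-sided rules for $\otimes,\parr,I,\bot$,
which are sound by~\eqref{eq:wd}.
\item[Strength.] $A\otimes C[B]\le C[A\otimes B]$ for every one-hole context $C$
built by $\otimes$ and $\parr$. This is~\eqref{eq:wd} iterated.
\end{description}

Let $\Dc$ consist of all $\le$-down-closed sets of positive formulae, with
intersection and union as lattice operations. Put $I=\dn I$, $\bot=\dn\bot$, and
$S*T=\dn\{A*B:A\in S,\,B\in T\}$ for $*\in\{\otimes,\parr\}$. The monoid laws
and~\eqref{eq:wd} are inherited, and $\otimes$ preserves all unions, so $\Dc$ is a
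$\fillp$-algebra. We always use the valuation $\sem p=\dn p$.

Let $F$ be built from positive formulae and $\top$ by $\otimes$ and $\parr$. An
\emph{instance} of $F$ is obtained by replacing each occurrence of $\top$ by some
positive formula. By induction on $F$,
\begin{equation}\label{eq:inst}
\sem F=\{A: A\le F^\circ\text{ for some instance }F^\circ\text{ of }F\}.
\end{equation}

\begin{remark}
The laws~\eqref{eq:D} show that $\with$ and $\top$ each spoil conservativity. So
do $\oplus$ and $0$. The sequents
$p\parr q\turn(p\oplus q)\parr((p\oplus q)\limp p\otimes q)$ and
$I\turn p\parr(0\limp\bot)$ follow from~\eqref{eq:D}, but fail in $\Dc$ by balance.
\end{remark}

We also use the three-element Sugihara chain $\mathbf f<\mathbf n<\mathbf t$,
which is a model of MALL. Here $I=\bot=\mathbf n$, negation exchanges $\mathbf f$
and $\mathbf t$, the element $\mathbf f$ is absorbing for $\otimes$, and
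$\mathbf t\otimes\mathbf t=\mathbf t$. Provable sequents have value at least
$\mathbf n$. If atoms $p$ and $q$ occur once each in a formula, we say that they
\emph{meet at} the main connective of the least subformula containing both.

\begin{lemma}\label{lem:meet}
Let $A\le B$ be MLL formulae, each containing $p$ and $q$ exactly once and
containing neither $p^\perp$ nor $q^\perp$. If $p$ and $q$ meet at $\parr$ in $A$,
then they meet at $\parr$ in $B$.
\end{lemma}
\begin{proof}
Give $p$ the value $\mathbf f$, give $q$ the value $\mathbf t$, and give all other
atoms the value $\mathbf n$. Each of the two formulae evaluates to $\mathbf t$ if
$p$ and $q$ meet at $\parr$ in it, and to $\mathbf f$ otherwise.\qed
\end{proof}

\subsection{Chains and Their Paths}

\begin{definition}
A \emph{step} is a context $P\parr[~]$ (an \emph{output}) or $P\otimes[~]$ (an
\emph{input}), with $P$ closed. A \emph{chain} is a finite word of steps, read as
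a context by $\varepsilon[A]=A$ and $(KL)[A]=K[L[A]]$. The \emph{dual} $\bar K$ is
obtained by exchanging $\otimes$ with $\parr$ and negating $P$ in each step, so
that $K[A]^\perp=\bar K[A^\perp]$.
\end{definition}

Induction on $K$ gives
\begin{equation}\label{eq:cancel}
K[A]\otimes\bar K[B]\le A\otimes B,\qquad\qquad A\parr B\le K[A]\parr\bar K[B].
\end{equation}

We measure chains with two kinds of token, $I$ and $\bot\otimes\bot$. A
\emph{token formula} is a par of one or more components, each of which is $\bot$,
$I$ or $\bot\otimes\bot$. Its \emph{value} in $\mathbb N^2$ is the number of
components $I$ paired with the number of components $\bot\otimes\bot$. The value
$|\Theta|$ of a multiset of token formulae is the sum of their values. Up to
equivalence there is one token formula $T_z$ of each value $z$. Vectors are
ordered componentwise.

\begin{lemma}\label{lem:cost}
For every closed $P$ there is a least $\kappa(P)\in\mathbb N^2$ such that
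$\turn P,T_{\kappa(P)}$ is provable. Moreover $\kappa(\bot)=(1,0)$ and
$\kappa(I\parr I)=(0,1)$.
\end{lemma}
\begin{proof}
Say that $z$ \emph{pays for} $P$ if $\turn P,T_z$ is provable. Then $(0,0)$ pays
for $I$, and $(1,0)$ pays for $\bot$. If $z$ pays for $P$ and $z'$ pays for $Q$,
then $z+z'$ pays for $P\otimes Q$, and $z+z'+(0,1)$ pays for $P\parr Q$. So some
vector pays for each $P$.

Now interpret MLL in $\mathbb Z$ by $I=0$, $m\otimes n=m+n$ and $m^\perp=1-m$.
Provable formulae evaluate to $0$. It follows that if $(z_1,z_2)$ pays for $P$,
then $P$ evaluates to $z_1-z_2$. The vectors that pay for $P$ are therefore
totally ordered, and there is a least one. The two stated values follow because
$\bot$ evaluates to $1$ and $I\parr I$ to $-1$.\qed
\end{proof}

\begin{definition}
The \emph{displacement} of $P\parr[~]$ is $\kappa(P^\perp)$, and that of
$P\otimes[~]$ is $-\kappa(P)$. The vector $\en(K)\in\mathbb Z^2$ is the sum of the
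displacements of the steps of $K$. The \emph{points} of $K$ are the vectors
$\en(K')$ for all prefixes $K'$ of $K$, including the empty one. We write
$K\lesssim L$ if $\en(K)\le\en(L)$ and every point of $K$ lies below some point
of $L$.
\end{definition}

The relation $\lesssim$ is a preorder, and it is compatible with concatenation.
The points and the end of $\bar K$ are the negatives of those of $K$. The four
\emph{letters}
\[
a=I\parr[~]\qquad\bar a=\bot\otimes[~]\qquad
b=(\bot\otimes\bot)\parr[~]\qquad\bar b=(I\parr I)\otimes[~]
\]
have displacements $(1,0)$, $(-1,0)$, $(0,1)$ and $(0,-1)$ respectively.

The next lemma says that when two chains run against each other, their inputs must
be paid for by earlier outputs. An \emph{extended chain} may also contain steps
$\top\otimes[~]$, to which we give displacement zero.

\begin{lemma}\label{lem:run}
Let $K$ and $L$ be extended chains and $e$ an atom. If $\turn K[e],L[e^\perp]$ is
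provable in MALL, then $\en(K)+\en(L)\ge0$, and for every point $r$ of $K$ there
is a point $s$ of $L$ with $r+s\ge0$.
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:cost} we have $P\le T_{\kappa(P^\perp)}$. So we may replace each
output $P\parr[~]$ by $T_{\kappa(P^\perp)}\parr[~]$ without losing provability. We
keep the old displacement, which is the value of the new token formula.

Consider a provable sequent $\turn K[e],L[e^\perp],\Theta$ with chains of this
kind and with $\Theta$ a multiset of token formulae. We prove the two conclusions
with $|\Theta|$ added to their left-hand sides, by induction on a cut-free proof.
If the sequent is an axiom, then $K$, $L$ and $\Theta$ are empty and there is
nothing to prove.

Otherwise, the remainders of the two chains go to the same premise of the last
rule. For if not, some premise would consist of one of $K'[e]$ and $L'[e^\perp]$
together with closed formulae. Such a sequent has Sugihara value $\mathbf f$ when
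its literal has value $\mathbf f$, so it is unprovable. Write the premise that
contains both chains as $\turn K'[e],L'[e^\perp],\Theta'$. There are three cases.
\begin{itemize}
\item The principal formula is in $\Theta$. Then the chains are unchanged and
$|\Theta'|\le|\Theta|$.
\item One chain loses an initial output, of displacement $\delta$. Then
$|\Theta'|=|\Theta|+\delta$.
\item One chain loses an initial input $P\otimes[~]$, of displacement $\delta$.
The other premise is $\turn P,\Theta''$, where $\Theta=\Theta',\Theta''$. If $P$
is closed, then $|\Theta''|\ge\kappa(P)=-\delta$. If $P=\top$, then $\delta=0$.
Either way $|\Theta'|\le|\Theta|+\delta$.
\end{itemize}
In each case the induction hypothesis gives the inequality for the ends, and a
suitable $s$ for every point $r\neq0$ of $K$. For $r=0$ take $s=0$.\qed
\end{proof}

Multiplication will come from the following property of commuting chains.

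\begin{lemma}\label{lem:comm}
Suppose that $KL\lesssim LK\lesssim KL$, and that $\en(K)=(m,-n)$ with $m,n>0$.
Then $\en(L)$ is a rational multiple of $\en(K)$.
\end{lemma}
\begin{proof}
The linear form $\lambda(z_1,z_2)=nz_1+mz_2$ is monotone, and its kernel is the
line through $\en(K)$. Let $r$ be a point of $K$ at which $\lambda$ is largest.
Then $\lambda$ is at most $\lambda(r)$ on the points of every power $K^j$. Also
$K^jL\lesssim LK^j\lesssim K^jL$ for all $j$.

The point $(j-1)\en(K)+r$ of $K^jL$ lies below a point $s$ of $LK^j$. For large
$j$ its first coordinate exceeds that of every point of $L$, so $s$ is $\en(L)$
plus a point of $K^j$. Hence $\lambda(r)\le\lambda(\en(L))+\lambda(r)$.

The point $\en(L)+r$ of $LK^j$ lies below a point $s'$ of $K^jL$. For large $j$,
the sum of $j\en(K)$ and any point of $L$ has too small a second coordinate, so
$s'$ is a point of $K^j$. Hence $\lambda(\en(L))+\lambda(r)\le\lambda(r)$. Thus
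$\lambda(\en(L))=0$.\qed
\end{proof}

\subsection{From Arithmetic to Constraints}

\begin{definition}
A \emph{constraint} $u\sqsubseteq v$ is a pair of words over the four letters and a
supply of \emph{chain variables}. An assignment of chains $K_\xi$ to variables
$\xi$ gives a chain $K_w$ for each word $w$. For a finite system $\Sc$ of
constraints, the assignment is
\begin{itemize}
\item a \emph{solution} if for each $u\sqsubseteq v$ in $\Sc$ there is a closed $W$
with $K_u[p]\le K_v[W\otimes p]$, where $p$ is an atom;
\item a \emph{path solution} if $K_u\lesssim K_v$ for each $u\sqsubseteq v$ in
$\Sc$.
\end{itemize}
The system is \emph{linear} if no variable occurs twice in one constraint, and
every variable occurs on the left of some constraint and on the right of some
constraint.
\end{definition}

A \emph{Diophantine system} is a finite non-empty set of equations of the forms
$x=1$, $x+y=z$ and $xy=z$. Solvability of such systems in $\mathbb N$ is
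$\Sigma^0_1$-complete, by the theorem of Davis, Putnam, Robinson and
Matiyasevich~\cite{Mat}.

\begin{lemma}\label{lem:arith}
From a Diophantine system $E$ one can compute a linear system $\Sc$ such that
\begin{enumerate}
\item[(i)] if $E$ is solvable, then $\Sc$ has a solution;
\item[(ii)] if $\Sc$ has a path solution, then $E$ is solvable.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u\approx v$ for the two constraints $u\sqsubseteq v$ and $v\sqsubseteq u$.
Write $u\sim v$ for the two constraints $u\vR\sqsubseteq\vR v$ and
$v\vR\sqsubseteq\vR u$, where $\vR$ is a fresh variable. In a path solution, either
pair forces $\en(K_u)=\en(K_v)$. Let $\alpha=a\bar b$ and $\beta=a\bar b\bar b$.
Their ends $\hat\alpha=(1,-1)$ and $\hat\beta=(1,-2)$ are linearly independent. For
each unknown $x$ of $E$, take variables $\vA_x,\vB_x,\vD_x$ and the constraints
\begin{equation}\label{eq:num}
\alpha\vA_x\approx\vA_x\alpha\qquad
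\beta\vB_x\approx\vB_x\beta\qquad
\alpha\beta\vD_x\approx\vD_x\alpha\beta\qquad
\vD_x\sim\vA_x\vB_x\qquad
\vB_x\sqsubseteq\vA_x .
\end{equation}
Translate $x=1$ as $\vA_x\approx\alpha$, and $x+y=z$ as $\vA_x\vA_y\approx\vA_z$.
Translate $xy=z$, with a fresh variable $\vP$, as
\begin{equation}\label{eq:mult}
\alpha\vB_x\vP\approx\vP\alpha\vB_x\qquad\qquad\vP\sim\vA_y\vB_z .
\end{equation}

(i) Given a solution of $E$, put $\vA_x=\alpha^x$, $\vB_x=\beta^x$,
$\vD_x=(\alpha\beta)^x$ and $\vP=(\alpha\beta^x)^y$. Each $\approx$ becomes an
equality of words. By strength, moving an input later in a chain makes the chain
larger. Dually, so does moving an output earlier. In particular
$\beta^x[p]\le\alpha^x\bar b^x[p]$, which verifies $\vB_x\sqsubseteq\vA_x$.

The two sides $K,L$ of each $\sim$ are permutations of one another. Let $O$ list
their outputs and $J$ their inputs, and put $\vR=\bar J$. Inputs commute with one
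another, as do outputs, and
$P\otimes(P^\perp\parr p)\le p\le P^\perp\parr(P\otimes p)$. Therefore
\[
K\bar J[p]\le OJ\bar J[p]\le O[p]\le\bar JJO[p]\le\bar JL[p],
\]
and the same holds with $K$ and $L$ exchanged.

(ii) Take a path solution. By Lem.~\ref{lem:comm} and~\eqref{eq:num}, the ends of
$\vA_x$ and $\vB_x$ are $m\hat\alpha$ and $m'\hat\beta$ for integers $m,m'$, and
their sum is a multiple of $\hat\alpha+\hat\beta$. So $m=m'$, and
$\vB_x\sqsubseteq\vA_x$ gives $m\ge0$. Take this number as the value of $x$. The
equations $x=1$ and $x+y=z$ clearly hold. In~\eqref{eq:mult}, the end of
$\alpha\vB_x$ is $\hat\alpha+x\hat\beta=(1+x,-1-2x)$. By Lem.~\ref{lem:comm}, the
end $y\hat\alpha+z\hat\beta$ of $\vP$ is a multiple of it. Hence $z=xy$.

Finally we make the system linear. Replace each occurrence of a variable $\xi$ by
its own fresh variable $\eta$, and add $\xi\approx\eta$. Part (i) survives by
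giving $\eta$ the same chain as $\xi$. Part (ii) survives because $\lesssim$ is a
preorder compatible with concatenation.\qed
\end{proof}

\subsection{From Constraints to Sequents}

A variable is needed in both polarities, so we store a chain together with its
dual. For four distinct atoms $h,t,\bar h,\bar t$, define
\[
D(K)=(h\otimes\bar K[t])\parr(\bar h\otimes K[\bar t\,]).
\]
The atoms $t$ and $\bar t$ mark the ends of the two halves, and $h$ and $\bar h$
let us choose which half to discard. Finitely many tests force a formula to lie
above some $D(K)$.

\begin{lemma}\label{lem:copy}
Let $X$ be a positive formula whose atoms are $h,t,\bar h,\bar t$, each occurring
once. Suppose that
\begin{enumerate}
\item[(i)] $h\otimes\bar h\otimes(t\parr\bar t)\le X$;
\item[(ii)] $(h\otimes A)\parr(\bar h\otimes B)\le X$ for some positive $A$ and $B$;
\item[(iii)] in $X$, the atoms $h,t$ meet at $\otimes$, and so do $\bar h,\bar t$.
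\end{enumerate}
Then $D(K)\le X$ for some chain $K$.
\end{lemma}
\begin{proof}
By balance, $t$ and $\bar t$ each occur once in $A$ and $B$ together. By (iii) and
Lem.~\ref{lem:meet}, $t$ is not in $B$ and $\bar t$ is not in $A$. So $t$ is in $A$
and $\bar t$ is in $B$. By the same lemma, the pairs $(h,\bar h)$, $(t,\bar h)$ and
$(h,\bar t)$ all meet at $\parr$ in $X$.

Let $Y\parr Y'$ be the least subformula of $X$ containing $h$ and $\bar h$, with
$h$ in $Y$. If $t$ were outside it, then $t$ would meet $h$ and $\bar h$ at the
same connective. If $t$ were in $Y'$, it would meet $h$ at $\parr$. Both are
impossible, so $t$ is in $Y$. Likewise $\bar t$ is in $Y'$. Up to commutativity,
there are therefore chains $K_0,K_1,K_2$ with
\[
X=K_0[Y\parr Y'],\qquad Y[I/h]=K_1[t],\qquad Y'[I/\bar h]=K_2[\bar t\,].
\]
Strength gives $h\otimes K_1[t]\le Y$ and $\bar h\otimes K_2[\bar t\,]\le Y'$.

In (i), substitute $I$ for $h$ and $\bar h$, and $t^\perp$ for $\bar t$. The
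left-hand side becomes provable, so $\turn K_0[C]$ is provable, where
$C=K_1[t]\parr K_2[t^\perp]$. In a cut-free proof, follow the branch that carries
$C$ up to a sequent $\turn C,\Theta$. The formulae of $\Theta$ are closed; let $Z$
be their par. Provability of this sequent gives
$\bar K_1[t^\perp]\le K_2[t^\perp]\parr Z$, and hence by substitution
\[
\bar K_1[\bar t\,]\le K_2[\bar t\,]\parr Z .
\]
For any formula $F$, the sequent $\turn F,\Theta,(F\parr Z)^\perp$ is provable.
Starting from it, repeat the rules of our branch with $F$ in place of $C$, carrying
$(F\parr Z)^\perp$ along. This shows $F\parr Z\le K_0[F]$. Consequently
\begin{align*}
D(\bar K_1)&\le(h\otimes K_1[t])\parr(\bar h\otimes(K_2[\bar t\,]\parr Z))\\
&\le(h\otimes K_1[t])\parr(\bar h\otimes K_2[\bar t\,])\parr Z
\;\le\;Y\parr Y'\parr Z\;\le\;X .
\end{align*}
So $K=\bar K_1$ is as required.\qed
\end{proof}

Now fix a non-empty linear system $\Sc$. For each variable $\xi$ we have two
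\emph{symbols}, $\xi$ and $\bar\xi$, with $\bar{\bar\xi}=\xi$. The word $\bar u$ is
obtained by barring every letter and symbol of $u$, without changing their order.
Given an assignment, $K_{\bar\xi}$ is the dual of $K_\xi$, so that $K_{\bar u}$ is
the dual of $K_u$.

Take atoms $h_\sigma$ and $t_\sigma$ for each symbol $\sigma$, an atom
$g_\xi=g_{\bar\xi}$ for each variable, and one more atom $e$. Give each of these
atoms $p$ a fresh partner $p'$, and let $\Lambda$ be the tensor of all the formulae
$p\parr p'$. For a word $w$ of letters and symbols, define $\langle w\rangle C$ by
$\langle\varepsilon\rangle C=C$, by
$\langle\ell w\rangle C=\ell[\langle w\rangle C]$ for a letter $\ell$, and by
\[
\langle\sigma w\rangle C=
g_\sigma\parr(h_{\bar\sigma}\otimes\top)\parr
\bigl((h_\sigma\otimes t_\sigma)\otimes\langle w\rangle C\bigr)
\]
for a symbol $\sigma$. For each constraint $u\sqsubseteq v$ and each variable
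$\xi$, put
\begin{align*}
F_{u,v}&=\langle\bar u\rangle e\;\parr\;\langle v\rangle(\top\otimes e'),\\
M_\xi&=\bigl(h'_\xi\parr h'_{\bar\xi}\parr(t'_\xi\otimes t'_{\bar\xi})\bigr)
\with\bigl((h'_\xi\parr\top)\otimes(h'_{\bar\xi}\parr\top)\bigr).
\end{align*}
Let $N$ be the additive conjunction of all the $F_{u,v}$, and let $M$ be the par of
all the formulae $g'_\xi\otimes M_\xi$. The sequent that encodes $\Sc$ is
\begin{equation}\label{eq:main}
\Lambda\turn N\parr M .
\end{equation}
The role of $M$ is to make a proof commit to one chain for each variable. The role
of $N$ is to test those same chains against every constraint.

Given an assignment, let $D_\xi$ be $D(K_\xi)$ written in the atoms
$h_\xi,t_\xi,h_{\bar\xi},t_{\bar\xi}$. For either symbol $\sigma\in\{\xi,\bar\xi\}$
we then have, up to commutativity,
\[
D_\xi=(h_\sigma\otimes K_{\bar\sigma}[t_\sigma])\parr
(h_{\bar\sigma}\otimes K_\sigma[t_{\bar\sigma}]).
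\]
Let $G$ be the tensor of all the formulae $g_\xi\parr D_\xi$. For a positive $A$ in
unprimed atoms, let $A'$ be $A^\perp$ with each $p^\perp$ replaced by $p'$.

\begin{lemma}\label{lem:valid}
If $\Sc$ has a solution, then~\eqref{eq:main} is $\fillp$-valid.
\end{lemma}
\begin{proof}
In this proof $\le$ is the order of an arbitrary $\fillp$-algebra. Strength,
\eqref{eq:cancel} and the inequalities that define a solution all hold there by
transfer.

If the atoms of a positive $A$ are distinct, then the tensor of the corresponding
formulae $p\parr p'$ lies below $A\parr A'$. This follows by induction on $A$,
using $(A\parr A')\otimes(B\parr B')\le(A\otimes B)\parr A'\parr B'$. Hence
$\Lambda\le(G\otimes(e\parr e'))\parr G'$. The formula
\[
D'_\xi=(h'_\xi\parr K_\xi[t'_\xi])\otimes
(h'_{\bar\xi}\parr K_{\bar\xi}[t'_{\bar\xi}])
\]
lies below the first conjunct of $M_\xi$ by strength and~\eqref{eq:cancel}, and
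below the second by monotonicity. So $G'\le M$. It remains to show that
$G\otimes(e\parr e')\le F_{u,v}$ for each constraint.

For a word $w$ with no repeated variable, let $G_w$ be the tensor of the factors of
$G$ that belong to variables of $w$. We claim that
$G_w\otimes K_w[C]\le\langle w\rangle C$. This follows by induction on $w$, using
strength and the following calculation for a symbol $\sigma$ of $\xi$:
\begin{align*}
(g_\xi\parr D_\xi)\otimes K_\sigma[B]
&\le g_\sigma\parr(h_{\bar\sigma}\otimes K_\sigma[t_{\bar\sigma}])\parr
(h_\sigma\otimes K_{\bar\sigma}[t_\sigma]\otimes K_\sigma[B])\\
&\le g_\sigma\parr(h_{\bar\sigma}\otimes\top)\parr(h_\sigma\otimes t_\sigma\otimes B).
\end{align*}
By~\eqref{eq:cancel} and the definition of a solution,
$e\parr e'\le K_{\bar u}[e]\parr K_u[e']\le K_{\bar u}[e]\parr K_v[W\otimes e']$.
By linearity, $G=G_{\bar u}\otimes G_v\otimes G_0$, where $G_0$ collects the factors
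of the remaining variables. Strength and the claim now give
\[
G\otimes(e\parr e')\le
(G_{\bar u}\otimes K_{\bar u}[e])\parr(G_v\otimes K_v[G_0\otimes W\otimes e'])
\le F_{u,v},
\]
where $G_0\otimes W$ has been absorbed by $\top$.\qed
\end{proof}

\begin{lemma}\label{lem:path}
If~\eqref{eq:main} holds in $\Dc$, then $\Sc$ has a path solution.
\end{lemma}
\begin{proof}
\emph{Finding the chains.} Since $\Lambda\in\sem{N\parr M}$, there are
$Z\in\sem N$ and $Y_\xi\in\sem{M_\xi}$ such that $\Lambda$ lies below the par of
$Z$ and all the formulae $g'_\xi\otimes Y_\xi$. By balance and the first conjunct
of $M_\xi$, the atoms of $Y_\xi$ are $h'_\xi,t'_\xi,h'_{\bar\xi},t'_{\bar\xi}$, each
occurring once. So $Y_\xi=X'_\xi$ for a positive $X_\xi$ in the corresponding
unprimed atoms. By balance again, $Z$ contains $e'$ and each unprimed atom exactly
once, and no other atom. By~\eqref{eq:inst}, for each constraint there is an
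instance $F^\circ_{u,v}$ above $Z$, and it has the same atoms as $Z$.

Substitute $p^\perp$ for every partner $p'$. Then $\Lambda$ becomes provable and
$Y_\xi$ becomes $X_\xi^\perp$, so for each constraint
\begin{equation}\label{eq:check}
\textstyle\bigotimes_\xi(g_\xi\parr X_\xi)\;\le\;F^\circ_{u,v}[e^\perp/e'] .
\end{equation}
By~\eqref{eq:inst}, the two conjuncts of $M_\xi$ give conditions (i) and (ii) of
Lem.~\ref{lem:copy} for $X_\xi$. By linearity, every symbol $\sigma$ occurs in
$\bar u$ or in $v$ for some constraint. There $h_\sigma$ and $t_\sigma$ meet at
$\otimes$ in $F^\circ_{u,v}$. By~\eqref{eq:check} and Lem.~\ref{lem:meet}, they meet
at $\otimes$ in $X_\xi$, which is condition (iii). So there are chains $K_\xi$ with
$D_\xi\le X_\xi$. For this assignment,~\eqref{eq:check} gives in MALL
\begin{equation}\label{eq:check2}
G\;\le\;\langle\bar u\rangle e\parr\langle v\rangle(\top\otimes e^\perp)
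\qquad\text{for each }u\sqsubseteq v\text{ in }\Sc .
\end{equation}

\emph{Checking the constraints.} Fix a constraint. For a word $w$, let $K^*_w$ be
the extended chain obtained from $K_w$ by inserting $\top\otimes[~]$ before the
chain of each symbol. It has the same points and the same end as $K_w$.

Let $w$ have no repeated variable, and let $C$ contain no atom other than $e$. We
claim that there is a substitution $\theta$ of MALL formulae for the atoms
belonging to the variables of $w$ such that
\[
(\langle w\rangle C)\theta\le K^*_w[C],\qquad\text{and}\qquad
I\le(g_\xi\parr D_\xi)\theta\ \text{ for each variable $\xi$ of $w$}.
\]
The empty word and the letters are immediate. To pass from $w$ to $\sigma w$, where
$\sigma$ is a symbol of $\xi$, put $B=K^*_w[C]$ and extend $\theta$ by
\[
h_\sigma\mapsto I,\qquad h_{\bar\sigma}\mapsto0,\qquad t_\sigma\mapsto B^\perp,\qquad
t_{\bar\sigma}\mapsto I,\qquad g_\xi\mapsto\top\otimes K_\sigma[B].
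\]
Then $D_\xi\theta$ is equivalent to $K_{\bar\sigma}[B^\perp]\parr0$, which is the
negation of $g_\xi\theta$. So $I\le(g_\xi\parr D_\xi)\theta$. Since
$0\otimes\top\le\bot$ and $B^\perp\otimes B\le\bot$, we also have
\[
(\langle\sigma w\rangle C)\theta\le
g_\xi\theta\parr(0\otimes\top)\parr(B^\perp\otimes B)\le g_\xi\theta=K^*_{\sigma w}[C].
\]
This proves the claim.

Apply the claim to $\bar u$ with $C=e$, and to $v$ with $C=\top\otimes e^\perp$. By
linearity the two substitutions have disjoint domains. For each variable $\xi$ that
is not in the constraint, send $g_\xi$ to $\top$, so that $g_\xi\parr D_\xi$ becomes
provable. Under the combined substitution $G$ is provable, and~\eqref{eq:check2}
yields
\[
\turn K^*_{\bar u}[e],\;K^*_v[\top\otimes e^\perp].
\]
The points and the end of $K^*_{\bar u}$ are the negatives of those of $K_u$. So
Lem.~\ref{lem:run} gives $K_u\lesssim K_v$.\qed
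\end{proof}

\begin{theorem}\label{thm:undec}
Validity in $\fillp$ is $\Sigma^0_1$-complete, and hence undecidable. This holds
already for sequents built from atoms by $\otimes,\parr,I,\bot,\with,\top$.
\end{theorem}
\begin{proof}
Validity is recursively enumerable by Thm.~\ref{thm:bc}. Given a Diophantine system
$E$, compute $\Sc$ by Lem.~\ref{lem:arith}, and form~\eqref{eq:main}, which uses
only the listed connectives. If $E$ is solvable, then this sequent is valid by
Lems.~\ref{lem:arith}(i) and~\ref{lem:valid}. If it is valid, then it holds in
$\Dc$, so $E$ is solvable by Lems.~\ref{lem:path} and~\ref{lem:arith}(ii).\qed
\end{proof}

\begin{corollary}
$\fillp$ lacks the finite model property. It is also undecidable whether there is
an arrow between two given objects of the free symmetric weakly distributive
category with finite products on countably many generators.
\end{corollary}
\begin{proof}
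The finite model property would make invalidity recursively enumerable. For the
second claim, the proof of Lem.~\ref{lem:valid} uses none of $\limp,\oplus,0$, and
$\Dc$ is a weakly distributive category with finite products.\qed
\end{proof}

\section{Conclusion}

Both ways of adding additives to FILL admit cut-free calculi without annotations.
With the distribution laws, the logic is the exclusion-free fragment of $\biillp$
and is PSPACE-complete. Without them it is undecidable. The difficulty met
in~\cite{CDGT} is thus inherent in the logic: no computable translation can embed
$\fillp$ faithfully in $\biillp$, in MALL, or in any other decidable system. We end
with three questions that our proof does not answer.

\noindent\textbf{Multiplicative units.} Chains are made from both $I$ and $\bot$.
We do not know whether the fragments that omit one of them are decidable.

\noindent\textbf{Additive units.} We use $\top$ to discard half of a stored chain,
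and to test the shape of a formula while leaving its content free. The fragment
with only the binary additives remains open.

\noindent\textbf{Mix.} The interpretation in $\mathbb Z$ used for
Lem.~\ref{lem:cost} refutes $\bot\turn I$, so our argument does not cover $\fillp$
with the mix rule.

\appendix

\section{Soundness and Completeness of the Tree Calculus}\label{app:tc}

We prove Prop.~\ref{prop:tc}.

\subsection{Soundness}

Fix a valuation in a $\biillp$-algebra, and read a two-sided sequent
$\Gamma\turn\Delta$ as saying that the tensor of $\Gamma$ lies below the par of
$\Delta$. Under this reading the rules of Fig.~\ref{fig:tc}, with nodes erased, are
sound, except for the two that create a leaf.

A \emph{labelling} of a tree assigns an element $c_e$ to each edge $e$. We add
$c_e$ on the right at the source of $e$, and on the left at its target. A labelling
is \emph{good} if the resulting two-sided sequent is true at every node. We show
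that every derivable tree sequent has a good labelling. For a one-node tree this is
soundness.

A left formula $A$ can be moved from the target of $e$ to its source by changing
$c_e$ to $A\otimes c_e$. Dually, a right formula $A$ can be moved from source to
target by changing $c_e$ to $A\parr c_e$. So we may assume that the principal
formulae of a rule are at $u$. Call an edge \emph{inward} if it points towards $u$,
and \emph{outward} otherwise. Each node other than $u$ has a \emph{parent edge}, the
first edge on its path to $u$. Apart from its parent edge, the edges entering a
node are inward and the edges leaving it are outward.

\emph{The axioms for $p$, $\bot$ and $I$.} Label inward edges by $I$ and outward
edges by $\bot$.

\emph{Rules that create a leaf.} Let $c$ label the new edge. For $\limp$ we have
$c\otimes A\le B$, so $c\le A\limp B$. For $\excl$ we have $A\le B\parr c$, so
$A\excl B\le c$. In both cases delete the new edge and keep the other labels. The
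remaining one-premise rules keep the labelling unchanged.

\emph{Rules that split the context.} Given good labellings $c$ and $d$ of the
premises, label inward edges by $c_e\otimes d_e$ and outward edges by
$c_e\parr d_e$. At $u$, apply the two-sided rule itself. At any other node, apply
the right rule for $\otimes$ to the two labels of the parent edge if it is inward,
and the left rule for $\parr$ if it is outward. The labels of the other edges are
combined by the left rule for $\otimes$ and the right rule for $\parr$.

\emph{The axioms for $\top$ and $0$, and rules that share the context.} Define a
canonical labelling, working from the leaves towards $u$. At a node other than $u$,
let $x$ be the tensor of the left side and $y$ the par of the right side, omitting
the parent edge. Label that edge by $x\excl y$ if it is inward, and by $x\limp y$ if
it is outward. This makes the sequent true at every node except possibly $u$, and
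it does not depend on the formulae at $u$. By induction from the leaves, the
canonical labels lie below those of any good labelling on inward edges, and above
them on outward edges. So if any labelling is good, the canonical one is. It is the
same for the premises and the conclusion, and we apply the two-sided rule at $u$.

\subsection{Completeness}

\begin{lemma}\label{lem:mono}
Let $f:T\to T'$ preserve $\le$, and take a derivable sequent over $T$. Place each
left formula at $v$ at some node $\le f(v)$, and each right formula at $v$ at some
node $\ge f(v)$. The resulting sequent over $T'$ has a derivation of no greater
height.
\end{lemma}
\begin{proof}
By induction on the derivation. Apply the same rule with $f(u)$ in place of $u$. If
the rule creates a leaf, extend $f$ by sending the old new leaf to the new one.\qed
\end{proof}

\begin{lemma}
If $\Gamma\turn A^v,\Delta$ and $\Gamma',A^w\turn\Delta'$ are derivable over $T$,
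and $v\le w$, then so is $\Gamma,\Gamma'\turn\Delta,\Delta'$.
\end{lemma}
\begin{proof}
By induction on $A$, and then on the sum of the heights. Suppose that $A$ is not
principal in the last rule of one of the derivations. If that rule is an axiom for
$\top$ or $0$, then the desired sequent is such an axiom too. Otherwise, cut against
each premise that contains $A$ and reapply the rule. If the rule creates a leaf,
first use Lem.~\ref{lem:mono} to add that leaf to the other derivation.

Suppose that $A$ is principal in both. The atomic case follows from
Lem.~\ref{lem:mono}. The cases of $I$ and $\bot$ are immediate, and $\top$ and $0$
cannot occur. For a binary connective, let the two rules use the nodes $u$ and $u'$,
so that $u\le v\le w\le u'$. For $\otimes,\parr,\with,\oplus$ we cut on the immediate
subformulae as usual. For $\limp$, the first derivation has a premise with a new
leaf above $u$. The map that sends this leaf to $u'$ and fixes $T$ preserves $\le$.
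Apply Lem.~\ref{lem:mono} to it, and cut on the two subformulae at $u'$. The case of
$\excl$ is dual.\qed
\end{proof}

Order formulae by derivability of $A^u\turn B^u$ over the one-node tree. This
relation is transitive by the last lemma. By Lem.~\ref{lem:mono}, the following
rules are admissible at one node:
\[
\frac{\Gamma,A\turn B}{\Gamma\turn A\limp B}\qquad\qquad
\frac{A\turn B,\Delta}{A\excl B\turn\Delta}
\]
With these, the usual two-sided derivations give reflexivity, the lattice and
monoid laws, monotonicity, \eqref{eq:wd}, and both adjunctions. Formulae modulo
equivalence therefore form a $\biillp$-algebra. Evaluating a valid sequent in it,
with each atom sent to its own class, shows that the sequent is derivable.

\end{document}
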